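\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\half}{\frac{1}{2}}
\newcommand{\one}[1]{\mathbf{1}\{#1\}}
\newcommand{\avg}[1]{\big\langle #1 \big\rangle}
\newcommand{\leg}[2]{\big(\tfrac{#1}{#2}\big)}
\newcommand{\hG}[1]{\Gamma\!\left(\frac{#1}{2}\right)}
\renewcommand{\Re}{\mathrm{Re}}
\renewcommand{\Im}{\mathrm{Im}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{On murmurations of $\mathrm{GL}_1$ quadratic twists, via Poisson summation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cowan showed that sharply truncated sums of $n^{i\tau}\chi(n)\chi_d(n)$ exhibit murmurations when averaged over $D^\delta$ fundamental discriminants $d$ near $D$ in an arithmetic progression. We give a short proof whose ingredients are Poisson summation, the P\'olya--Vinogradov inequality, and the first and second derivative tests. The proof is uniform in $\chi$ and $\tau$. For fixed $\chi$ and $\tau$ it widens the range $\frac56<\delta<1$ to $\frac12<\delta<1$, and raises the best power saving from $\frac1{168}$ to $\frac18$. It also shows that the Euler factor at $2$ in the original main term needs correcting when $\chi$ has odd conductor.
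\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Murmurations}

Average the Dirichlet coefficients of a family of $L$-functions, with the index comparable to the conductor. The result is often an oscillating function of the ratio of the two. Such \emph{murmurations} were found numerically by He--Lee--Oliver--Pozdnyakov \cite{HLOP}. They were established for modular forms by Zubrilina \cite{Zub}, and for quadratic characters at primes, under GRH, by Lee--Oliver--Pozdnyakov \cite{LOP}. This paper concerns Cowan's unconditional theorem \cite[Thm.\ 1.1]{Cow} for the quadratic twists of a $\mathrm{GL}_1$ automorphic representation $|\cdot|^{i\tau}\chi$.

Let $\tau$ be real and let $\chi$ be a primitive character of conductor $q\ge1$, so that $q$ is odd or divisible by $4$. Write $\chi(-1)=(-1)^a$ with $a\in\{0,1\}$, and put $\kappa\coloneqq a-i\tau$. For $(\ell,q)=1$ and $1<D_0<D$, the family is
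\[
\cF\coloneqq\{D_0<d<D \,:\, d \text{ a fundamental discriminant},\ d\equiv\ell \bmod q\}.
\]
We write $F\coloneqq\#\cF$, and $\langle\,\cdot\,\rangle$ for the average over $d\in\cF$. Let $\chi_d=\leg{d}{\cdot}$ be the Kronecker symbol, and let $G$ denote the Gauss sum. For $d\in\cF$ the character $\chi\chi_d$ is primitive modulo $qd$, has the parity of $\chi$, and has root number
\begin{equation}\label{eq:omega}
\omega\coloneqq i^{-a}\frac{G(\chi\chi_d)}{\sqrt{qd}}
= i^{-a}\chi(d)\chi_d(q)\frac{G(\chi)}{\sqrt q}
\end{equation}
(see \cite[Ch.\ 9]{MV}). This depends only on $d \bmod q$, so it is constant on $\cF$. In the normalization of \cite{Cow}, the average root number of the twists $|\cdot|^{i\tau}\chi\chi_d$ is
\[
\omega_\cF\coloneqq\omega\,\avg{(qd/\pi)^{i\tau}}.
\]

Regard $\bar\chi^2$ as a character modulo $q$, and define
\begin{align}
\label{eq:Z}
Z(w)&\coloneqq\frac{L(w,\bar\chi^2)}{L(w+1,\bar\chi^2)}
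\prod_{p\nmid q}\left(1-\frac{1}{(p+1)(1-\chi^2(p)p^{w+1})}\right),\\
\label{eq:rq}
r_q&\coloneqq\frac{6}{\pi^2}\prod_{p\mid q}\frac{p}{p+1}
\prod_{p\nmid q}\left(1+\frac{1}{(p+1)(p^2-1)}\right).
\end{align}
The murmuration function is
\begin{equation}\label{eq:M}
M(y)\coloneqq\frac{1}{2\pi i}\int_{\frac34-i\infty}^{\frac34+i\infty}
\frac{\hG{1-s+\bar\kappa}}{\hG{s+\kappa}}\,Z(2-2s+2i\tau)\,(\pi y)^{s-\half}\,\frac{ds}{s}
+\one{\bar\chi^2\text{ is trivial}}\,\frac{r_q\,(\pi y)^{i\tau}}{1+2i\tau}.
\end{equation}

\begin{theorem}[Cowan's theorem, with the factor at $2$ corrected]\label{thm:cowan}
Fix $\frac56<\delta<1$, put $\rho\coloneqq\max\{-\frac34(\delta-\frac56),\,\delta-1\}$, and let $\eps>0$ be sufficiently small. If $(qD)^{1-\eps}\ll x\ll(qD)^{1+\eps}$, $D^{\delta-\eps}\ll F\ll D^{\delta+\eps}$, and $\tau\ll D^{1-\delta-\eps}$, then
\[
\frac1F\sum_{d\in\cF}\frac{1}{\sqrt x}\sum_{n<x}n^{i\tau}\chi(n)\chi_d(n)
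=\omega_\cF\,M\!\left(\frac{x}{qD}\right)
+O\Big(\big(q^{\frac16}D^{\frac{\rho}{12}}+q^{\frac34}D^{\rho}+|\tau|D^{\delta-1}\big)(qD)^\eps\Big).
\]
The implied constant is independent of $\chi$, $q$, $\ell$, and $\tau$.
\end{theorem}

\begin{remark}\label{rem:two}
The hypotheses and the error term are those of \cite[Thm.\ 1.1]{Cow}. So is the main term when $q$ is even. When $q$ is odd, \cite{Cow} leaves out $p=2$ from the denominator and the product in \eqref{eq:Z}, and accordingly has $\frac65r_q$ in place of $r_q$. We show in \S\ref{sec:two} that the formula in that form can fail for $\cF$, and that it holds for the subfamily of odd discriminants.
\end{remark}

We deduce Theorem \ref{thm:cowan} from a sharper estimate.

\begin{theorem}\label{thm:uniform}
Suppose that $F\ge\sqrt D$. For every $x>0$, with $y\coloneqq x/(qD)$ and $T\coloneqq1+|\tau|$,
\[
\frac1F\sum_{d\in\cF}\frac{1}{\sqrt x}\sum_{n<x}n^{i\tau}\chi(n)\chi_d(n)
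=\omega_\cF\,M(y)
+O_\eps\Bigg((qDT)^\eps\Big(y+\frac1y\Big)^{\half}
\bigg(\sqrt{\frac{qF}{D}}+\frac{q^{\frac34}TD^{\frac14}}{\sqrt F}\bigg)\Bigg).
\]
\end{theorem}

For fixed $\chi$, $\tau$, $y$ and $F=D^\delta$, this saves a power of $D$ whenever $\half<\delta<1$. At $\delta=\frac34$ the error is $O(D^{-\frac18+\eps})$, whereas the error term of Theorem \ref{thm:cowan} is never below $D^{-\frac1{168}}$.

\subsection{Mean values of quadratic characters}

Cowan proves his theorem by inserting a mean value of $L(s-i\tau,\chi\chi_d)$ into Perron's formula. That mean value is needed to heights beyond $\sqrt D$. Reaching them takes a new approximate functional equation, extensions of character sum estimates of Jutila and Stankus, the subconvexity bound of Petrow--Young \cite{PY}, and an optimization in ten parameters. We know of no other proof in the literature. The weighted variant and the mean value theorems of \cite{Cow} are neither used nor reproved here.

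The work closest to ours in method predates murmurations. Conrey--Farmer--Soundararajan \cite{CFS} evaluate $\sum_{m\le X}\sum_{n\le Y}\leg mn$, over all odd $m$ and $n$, when $X$ and $Y$ are comparable. We follow their plan: smooth the sum, bound the cost of smoothing by P\'olya--Vinogradov, apply Poisson summation, and take the main term from the squares. Our combination of the squarefree sieve with P\'olya--Vinogradov is a weighted form of the one in \cite[Lemma 2]{CFS}. \v Cech \cite{Cec} improved their error term using a double Dirichlet series. He obtains the main term as a Mellin integral, and our \S\ref{sec:mellin} parallels his comparison of that integral with their series. In the study of murmurations, Sawin--Sutherland \cite{SS} apply Voronoi summation to the coefficient index for elliptic curves, much as we apply Poisson summation.

\subsection{Techniques and ingredients}\label{sec:ingredients}

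We apply Poisson summation in $n$, which amounts to P\'olya's Fourier expansion of a character sum. Since $\chi\chi_d$ is primitive, the only Gauss sum that occurs is the constant \eqref{eq:omega}. Two observations then give the required error term.

First, the weights in the dual sum oscillate as $d$ varies. We remove them by partial summation \emph{inside} the squarefree sieve, so that only the square root of their variation is lost (Lemma \ref{lem:discs}). Second, the main term arrives as an absolutely convergent series, which satisfies a H\"older condition of exponent $\half$ uniformly in $\tau$ (Lemma \ref{lem:W}). This lets us replace $d$ by $D$ without a subconvexity bound.

The estimates we quote are the following.
\begin{itemize}
\item \emph{P\'olya--Vinogradov} \cite[Thm.\ 9.18]{MV}. The sum of a nontrivial character $\lambda$ modulo $N$ over any interval is $O(\sqrt N\log N)$. The same bound holds along a progression with difference $v$ coprime to $N$, since $\lambda(b+vj)=\lambda(v)\lambda(\bar vb+j)$.
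\item \emph{The derivative tests} \cite[Lemmas 4.2 and 4.4]{Tit}. For a smooth real function $\phi$ on an interval, $\int e^{i\phi(u)}\,du\ll1/\min|\phi'|$ if $\phi'$ is monotone, and $\int e^{i\phi(u)}\,du\ll1/\min|\phi''|^{1/2}$. The constants are absolute.
\end{itemize}
$L$-functions appear only when we rewrite the series for the main term as the integral \eqref{eq:M}.

\subsection{Outline and setup}

Section \ref{sec:strategy} splits the average into three terms. Section \ref{sec:groundwork} prepares the lemmas, and \S\ref{sec:terms} estimates the three terms. Section \ref{sec:final} identifies the main term and completes the proofs.

In \S\S\ref{sec:strategy}--\ref{sec:terms} we assume $F\ge\sqrt D$ and use the notation of Theorem \ref{thm:uniform}. The letter $\eps$ denotes an arbitrarily small positive number, not always the same. Implied constants depend only on $\eps$ unless indicated. Put $e(u)\coloneqq e^{2\pi iu}$, $\Delta D\coloneqq D-D_0$, and
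\[
c(k)\coloneqq\prod_{p\mid k}\frac{p}{p+1},\qquad
C(u)\coloneqq i^{-a}e(u)+i^ae(-u),\qquad
W_k(y)\coloneqq\frac{1}{\sqrt y}\int_0^y(\pi u)^{i\tau}C(k^2u)\,du.
\]
Thus $C(u)$ is $2\cos2\pi u$ if $\chi$ is even and $2\sin2\pi u$ if $\chi$ is odd. For $A,B>0$, comparison with an integral gives
\begin{equation}\label{eq:min}
\sum_{r\ge1}\min\{A/r^2,\,B\}\le2\sqrt{AB}.
\end{equation}

\section{Strategy}\label{sec:strategy}

For a bounded function $\Phi$ of compact support in $\mathbb R$, write
\[
S(\Phi)\coloneqq\frac{1}{\sqrt x}\sum_n\Phi(n)\chi(n)\avg{\chi_d(n)},\qquad
\hat\Phi(\xi)\coloneqq\int\Phi(t)e(-\xi t)\,dt,\qquad
\tilde\Phi(\xi)\coloneqq\int\Phi(t)C(\xi t)\,dt,
\]
so that $\tilde\Phi(\xi)=i^a\hat\Phi(\xi)+i^{-a}\hat\Phi(-\xi)$. The left hand side of both theorems is $S(f)$, where $f(t)\coloneqq t^{i\tau}$ for $0<t<x$ and $f(t)\coloneqq0$ otherwise. We smooth $f$ by a single moving average:
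\[
g(t)\coloneqq\frac1Y\int_0^Yf(t-v)\,dv,\qquad Y\coloneqq q\sqrt D.
\]

The function $g$ is continuous and compactly supported, and $\hat g$ decays like $\xi^{-2}$ (Lemma \ref{lem:g}). So Poisson summation applies to $g$ in each residue class. A primitive character $\psi$ modulo $N$ satisfies $\sum_{b \bmod N}\psi(b)e(bm/N)=\bar\psi(m)G(\psi)$ for all $m$, and therefore
\[
\sum_n\psi(n)g(n)=\frac{G(\psi)}{N}\sum_{m\in\mathbb Z}\bar\psi(m)\,\hat g\Big(\frac mN\Big).
\]
Take $\psi=\chi\chi_d$ and $N=qd>1$. The term $m=0$ vanishes. Pairing $m$ with $-m$ and using \eqref{eq:omega},
\begin{equation}\label{eq:dual}
S(g)=\omega\sum_{m\ge1}\bar\chi(m)\avg{\chi_d(m)\,w_m(d)},\qquad
w_m(t)\coloneqq\frac{1}{\sqrt{qtx}}\;\tilde g\Big(\frac{m}{qt}\Big).
\end{equation}
Let $S_{\square}$ and $S_{\neq\square}$ be the contributions of square and nonsquare $m$ to \eqref{eq:dual}. Then
\begin{equation}\label{eq:decomp}
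S(f)=\big(S(f)-S(g)\big)+S_{\neq\square}+S_\square.
\end{equation}
The first two terms are small because $\chi_d$ at a nonsquare argument cancels over $\cF$. The third is the murmuration.

\section{Groundwork}\label{sec:groundwork}

\subsection{Oscillatory integrals}

\begin{lemma}\label{lem:osc}
Let $0\le\alpha<\beta$ and $h\coloneqq\beta-\alpha$. For real $\xi\neq0$ put $I(\xi)\coloneqq\int_\alpha^\beta u^{i\tau}e(\xi u)\,du$. Then
\[
\textup{(i)}\quad I(\xi)\ll\frac{\sqrt T}{|\xi|},\qquad\qquad
\textup{(ii)}\quad \sum_{k\ge1}|I(\pm k^2)|\ll\sqrt h+h.
\]
\end{lemma}

\begin{proof}
The phase $\phi(u)=\tau\log u+2\pi\xi u$ has monotone derivative, and
\[
|\phi'(u)|\ge\big|2\pi|\xi|-|\tau|/u\big|,\qquad|\phi''(u)|=|\tau|/u^2.
\]
On the interval where $\pi|\xi|\le|\tau|/u\le3\pi|\xi|$ we have $|\phi''|\gg\xi^2/T$. On either side of it we have $|\phi'|\ge\pi|\xi|$. The derivative tests give (i).

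For (ii), suppose first that $\beta\le2\alpha$. Let $J$ be the range of $\sqrt{|\tau|/(2\pi u)}$ for $u\in[\alpha,\beta]$. It is an interval of length $|J|\le\sqrt{|\tau|}\,h\alpha^{-3/2}$. For $j\ge0$ we have $|k^2-j^2|\ge(k-j)^2$, so $|\phi'|\ge\operatorname{dist}(k,J)^2$ when $\xi=\pm k^2$. Hence the $k$ at distance at least $1$ from $J$ contribute
\[
\ll\sum_{r\ge1}\min\{r^{-2},h\}\ll\sqrt h.
\]
There are at most $|J|+3$ other $k$, and none if $\tau=0$. By the second derivative test each contributes $\ll\min\{h,\alpha/\sqrt{|\tau|}\}$. Their total is $\ll h+h/\sqrt\alpha\le h+\sqrt h$, because $h\le\alpha$.

If $\beta>2\alpha$, cut $[\alpha,\beta]$ at $\beta/2,\beta/4,\dots$ and sum the bound just proved over the pieces. This gives $O(\sqrt\beta+\beta)$, and $\beta<2h$.
\end{proof}

The next two lemmas are the forms in which we use this.

\begin{lemma}\label{lem:W}
For $0<y\le y'$,
\[
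W_k(y)\ll\frac{\sqrt{T/y}}{k^2},\qquad
\sum_{k\ge1}|W_k(y)|\ll1+\sqrt y,\qquad
\sum_{k\ge1}|W_k(y')-W_k(y)|\ll\Big(1-\frac{y}{y'}\Big)^{\half}\big(1+\sqrt{y'}\big).
\]
\end{lemma}

\begin{proof}
The first two bounds are Lemma \ref{lem:osc} on $[0,y]$. The third follows from the second, from Lemma \ref{lem:osc}(ii) on $[y,y']$, and from the identity
\[
W_k(y')-W_k(y)=\frac{1}{\sqrt{y'}}\int_y^{y'}(\pi u)^{i\tau}C(k^2u)\,du-\Big(1-\sqrt{y/y'}\Big)W_k(y).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:g}
For $\xi\neq0$,
\[
\hat g(\xi)\ll\frac{\sqrt T}{|\xi|}\min\Big\{1,\frac1{Y|\xi|}\Big\},\qquad
\hat g(\xi)-\hat f(\xi)\ll\frac{\sqrt T}{|\xi|}\min\{1,Y|\xi|\},\qquad
\hat g'(\xi)\ll\frac{(1+y)\sqrt{TD}}{\xi^2}.
\]
The same bounds therefore hold with $\tilde f,\tilde g$ in place of $\hat f,\hat g$.
\end{lemma}

\begin{proof}
We have $\hat g=\hat fK$, where $K(\xi)\coloneqq Y^{-1}\int_0^Ye(-\xi v)\,dv$. Lemma \ref{lem:osc}(i) gives $\hat f(\xi)\ll\sqrt T/|\xi|$, and also
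\[
\hat f'(\xi)=-2\pi i\int_0^x\!\int_v^xt^{i\tau}e(-\xi t)\,dt\,dv\ll\frac{x\sqrt T}{|\xi|}.
\]
In the same way $K'(\xi)\ll1/|\xi|$. Moreover $K(\xi)\ll\min\{1,1/(Y|\xi|)\}$ and $K(\xi)-1\ll\min\{1,Y|\xi|\}$. The three bounds follow, the last by the product rule and $x/Y=y\sqrt D$.
\end{proof}

\subsection{Sums over fundamental discriminants}

\begin{lemma}\label{lem:discs}
We have $\Delta D\ll qF$. Moreover, for $m\ge1$ coprime to $q$ the following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\avg{\chi_d(m^2)\,d^{i\tau}}=c(m)\avg{d^{i\tau}}+O\big((mD)^\eps\,T\sqrt D/F\big)$.
\item Suppose $m$ is not a square, and let $w\in C^1[D_0,D]$ satisfy $\sup|w|\le A$ and $\sup|w|+\int_{D_0}^D|w'|\le V$. Then
\[
\avg{\chi_d(m)\,w(d)}\ll m^\eps\bigg(\frac{A\sqrt D}{F}+m^{\frac14}\sqrt{\frac{AV}{F}}\bigg).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\cR$ be the set of positive integers congruent to $1 \bmod 4$, or to $8$ or $12 \bmod 16$. An integer $d>1$ is a fundamental discriminant exactly when $d\in\cR$ and no square of an odd prime divides $d$. For odd $r$, we have $r^2b\in\cR$ if and only if $b\in\cR$. So for any function $\Phi$ and any $D_0<t\le D$,
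\begin{equation}\label{eq:sieve}
\sum_{\substack{d\in\cF\\ d<t}}\Phi(d)
=\sum_{\substack{r<\sqrt D\\ (r,2q)=1}}\mu(r)
\sum_{\substack{b\in\cR,\ D_0<r^2b<t\\ r^2b\equiv\ell \bmod q}}\Phi(r^2b).
\end{equation}

(i) Take $\Phi(d)=\one{(d,m)=1}$, which equals $\chi_d(m^2)$ on $\cF$. Only $r$ coprime to $m$ contribute. By inclusion--exclusion over the odd primes dividing $m$, the inner sum is then
\[
\eta\,\frac{t-D_0}{qr^2}\prod_{p\mid m,\ p>2}\Big(1-\frac1p\Big)+O(m^\eps),\qquad
\eta=\begin{cases}3/8&\text{if $qm$ is odd,}\\ 1/4&\text{if $m$ is even,}\\ 1&\text{if $q$ is even.}\end{cases}
\]
(In the last case $4\mid q$, and $\ell\equiv1 \bmod 4$ since $\cF$ is nonempty, so $b\in\cR$ is automatic.) The sum of $\mu(r)/r^2$ over the contributing $r$ is $\prod_{p\nmid2qm}(1-p^{-2})+O(D^{-1/2})$. Relative to $m=1$, an odd prime $p\mid m$ thus changes the main term by the factor $(1-p^{-1})/(1-p^{-2})=p/(p+1)$. The prime $2$ changes it by $\frac14/\frac38=\frac23$, which is again $p/(p+1)$. Hence
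\[
\sum_{\substack{d\in\cF\\ d<t}}\chi_d(m^2)=\gamma_q\,c(m)\,(t-D_0)+O\big(m^\eps\sqrt D\big),
\]
where $\gamma_q\asymp1/q$ depends only on $q$. Taking $m=1$ and $t=D$ gives $\Delta D/q\ll F+\sqrt D\ll F$. Subtracting $c(m)$ times the case $m=1$ shows that $\chi_d(m^2)-c(m)$ has partial sums $O(m^\eps\sqrt D)$ along $\cF$. The variation of $t^{i\tau}$ on $[1,D]$ is $|\tau|\log D$, so (i) follows by partial summation.

(ii) We claim that the sum of $\leg bm$ over those $b\in\cR$ lying in a given interval and a given class modulo $q$ is $O(m^{1/2+\eps})$. If $m$ is odd, $\leg{\cdot}{m}$ is a nontrivial character modulo $m$, and the range of $b$ consists of at most $16$ progressions with difference $16q$. If $m$ is even, then $q$ is odd, and for $b>0$ quadratic reciprocity gives
\[
\one{b\in\cR}\leg bm=\tfrac12\leg{4m}{b}+\tfrac12\leg{-4m}{b}.
\]
Both symbols on the right are nontrivial characters modulo $4m$. In either case the claim follows from P\'olya--Vinogradov.

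Now take $\Phi(d)=\leg dmw(d)$ and $t=D$ in \eqref{eq:sieve}. By the claim and partial summation, the inner sum is $\ll Vm^{1/2+\eps}$. Trivially it is also at most $A(1+\Delta D/(qr^2))\ll A+AF/r^2$. So by \eqref{eq:min},
\[
\sum_{d\in\cF}\chi_d(m)w(d)
\ll\sum_{r<\sqrt D}\Big(A+\min\Big\{\frac{AF}{r^2},\,Vm^{\half+\eps}\Big\}\Big)
\ll A\sqrt D+m^{\frac14+\eps}\sqrt{AVF}.\qedhere
\]
\end{proof}

\subsection{Euler products}

\begin{lemma}\label{lem:euler}
For $\Re(w)>1$,
\[
Z(w)=\sum_{k\ge1}\frac{\bar\chi^2(k)c(k)}{k^w}
=L(w,\bar\chi^2)\prod_p\Big(1-\frac{\bar\chi^2(p)}{(p+1)p^w}\Big).
\]
The last product is holomorphic and bounded for $\Re(w)\ge\half$. In that half-plane $Z$ is holomorphic, apart from a simple pole at $w=1$ with residue $r_q$ when $\bar\chi^2$ is trivial.
\end{lemma}

\begin{proof}
With $z=\bar\chi^2(p)p^{-w}$, the factor of \eqref{eq:Z} at $p\nmid q$ is
\[
\frac{1-z/p}{1-z}\Big(1+\frac{z}{(p+1)(p-z)}\Big)
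=\frac{1-z/(p+1)}{1-z}
=1+\frac{p}{p+1}(z+z^2+\cdots).
\]
This gives both identities. The product converges absolutely for $\Re(w)>0$. For trivial $\bar\chi^2$ the residue is $\prod_{p\mid q}(1-\frac1p)\prod_{p\nmid q}(1-\frac1{p(p+1)})$. This agrees with \eqref{eq:rq} prime by prime, since $6/\pi^2=\prod_p(1-p^{-2})$.
\end{proof}

\section{Analyzing the terms of the averaged Poisson formula}\label{sec:terms}

Write $U\lesssim U'$ for $U\ll(qDT)^\eps(y+1/y)^{1/2}U'$. The two error terms of Theorem \ref{thm:uniform} are
\[
E_1\coloneqq\sqrt{qF/D},\qquad E_2\coloneqq q^{\frac34}TD^{\frac14}/\sqrt F.
\]
Since $\sqrt D\le F\le D$,
\begin{equation}\label{eq:absorb}
TD^{-\frac14}\le E_2,\qquad
\frac{T\sqrt D}{F}\le E_2,\qquad
\sqrt{qT}\,D^{-\frac18}\le\sqrt{E_1E_2}\le E_1+E_2.
\end{equation}
In particular $\sqrt{TY/x}=\sqrt{T/y}\,D^{-1/4}\lesssim E_2$.

\subsection{Bounds}

\begin{lemma}[Smoothing bound]\label{lem:smooth}
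$S(f)-S(g)\lesssim E_2$.
\end{lemma}

\begin{proof}
The difference $f(n)-g(n)$ is bounded by $2$, and vanishes unless $0<n<x+Y$. For $2Y\le n<x$ it is $\ll TY/n$, since $t^{i\tau}$ has derivative of size $|\tau|/t$. Thus
\[
f(n)-g(n)\ll\min\{1,TY/n\}+\one{x\le n<x+Y}.
\]
The sum of $|f(n)-g(n)|$ is therefore $\ll TY\log(2+x)$ over all $n$. Over the squares it is $\ll\sqrt{TY}$, by \eqref{eq:min}.

Note that $x+Y\le(1+y)qD$ and $\sqrt D/F\le D^{1/4}/\sqrt F$. So for nonsquare $n<x+Y$, Lemma \ref{lem:discs}(ii) with $w=1$ gives $\chi(n)\avg{\chi_d(n)}\ll((1+y)qD)^{1/4+\eps}/\sqrt F$. Hence
\[
S(f)-S(g)\ll\sqrt{\frac{TY}{x}}+\frac{TY}{\sqrt x}\cdot\frac{((1+y)qD)^{\frac14+\eps}}{\sqrt F}.
\]
As $Y/\sqrt x=\sqrt{q/y}$, this is $\lesssim E_2$.
\end{proof}

\begin{lemma}[Nonsquare sum bound]\label{lem:nonsquare}
$S_{\neq\square}\lesssim E_1+E_2$.
\end{lemma}

\begin{proof}
Let $D_0\le t\le D$ and $\xi=m/(qt)$. By Lemma \ref{lem:g},
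\[
w_m(t)\ll\frac{\sqrt{T/y}}{m}\min\Big\{1,\frac{\sqrt D}{m}\Big\},\qquad
w_m'(t)=-\frac{\half\tilde g(\xi)+\xi\tilde g'(\xi)}{t\sqrt{qtx}}\ll\frac{\sqrt{T/y}}{m}\cdot\frac{1+y}{\sqrt t}.
\]
We have $\int_{D_0}^Dt^{-1/2}\,dt\le2\Delta D/\sqrt D\ll qF/\sqrt D$, and $qF/\sqrt D\ge1$. So Lemma \ref{lem:discs}(ii) applies to $w_m$ with
\[
A\ll\frac{\sqrt{T/y}}{m}\min\Big\{1,\frac{\sqrt D}{m}\Big\},\qquad
V\ll\frac{\sqrt{T/y}}{m}\cdot\frac{(1+y)qF}{\sqrt D}.
\]
Summing over the nonsquares $m$ coprime to $q$,
\begin{align*}
S_{\neq\square}
&\ll\sqrt{\frac Ty}\,\sum_{m\ge1}m^\eps\Bigg(\frac{\sqrt D}{Fm}\min\Big\{1,\frac{\sqrt D}{m}\Big\}
+\frac{\sqrt{(1+y)q}}{D^{\frac14}m^{\frac34}}\min\Big\{1,\frac{\sqrt D}{m}\Big\}^{\half}\Bigg)\\
&\lesssim\frac{\sqrt{TD}}{F}+\sqrt{qT}\,D^{-\frac18}.
\end{align*}
Now use \eqref{eq:absorb}.
\end{proof}

\subsection{Approximations}

\begin{lemma}[Square sum approximation]\label{lem:square}
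$\displaystyle S_\square-\omega_\cF\sum_{k\ge1}\bar\chi^2(k)c(k)W_k(y)\lesssim E_1+E_2$.
\end{lemma}

\begin{proof}
We make three replacements in $S_\square=\omega\sum_{k}\bar\chi^2(k)\avg{\chi_d(k^2)w_{k^2}(d)}$.

\emph{Replacing $g$ by $f$.} The substitution $t=qdu$ gives
\[
\frac{1}{\sqrt{qdx}}\,\tilde f\Big(\frac{k^2}{qd}\Big)=\Big(\frac{qd}{\pi}\Big)^{i\tau}W_k\Big(\frac{x}{qd}\Big).
\]
By Lemma \ref{lem:g} and \eqref{eq:min}, putting this in place of $w_{k^2}(d)$ costs, for each $d$,
\[
\ll\sqrt{\frac{Tqd}{x}}\,\sum_{k\ge1}\min\Big\{\frac1{k^2},\frac{Y}{qd}\Big\}\ll\sqrt{\frac{TY}{x}}\lesssim E_2.
\]

\emph{Replacing $W_k(x/(qd))$ by $W_k(y)$.} Apply Lemma \ref{lem:W} with $y'=x/(qd)=yD/d$. Since $1-y/y'\le\Delta D/D\ll E_1^2$, the cost is $\ll E_1\big(1+\sqrt y\,\avg{\sqrt{D/d}}\big)$. This is $\lesssim E_1$, because the elements of $\cF$ are at least $q$ apart, and so
\[
\sum_{d\in\cF}\sqrt{D/d}\le\sqrt D+\frac1q\int_{D_0}^D\sqrt{D/t}\,dt\le\sqrt D+\frac{2\Delta D}{q}\ll F.
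\]

\emph{Replacing $\chi_d(k^2)$ by $c(k)$.} What remains is
\[
\omega\sum_{k\ge1}\bar\chi^2(k)W_k(y)\avg{\chi_d(k^2)(qd/\pi)^{i\tau}}.
\]
By Lemma \ref{lem:discs}(i), this differs from the asserted main term by
\[
\ll\frac{TD^{\half+\eps}}{F}\sum_{k\ge1}k^\eps|W_k(y)|.
\]
The last sum is $\lesssim1$: use the second bound of Lemma \ref{lem:W} for $k\le T$ and the first for $k>T$. So this error is $\lesssim E_2$, by \eqref{eq:absorb}.
\end{proof}

\section{Inverse Mellin transform and proofs of the theorems}\label{sec:final}

\subsection{The main term}\label{sec:mellin}

\begin{lemma}\label{lem:mellin}
For every $y>0$ we have $\displaystyle M(y)=\sum_{k\ge1}\bar\chi^2(k)c(k)W_k(y)$.
\end{lemma}

\begin{proof}
Since this is an identity, the constants in this proof may depend on $q$ and $\tau$. Integrals over vertical lines are limits as $U\to\infty$ of integrals over $|\Im(s)|\le U$.

Put $P_k(u)\coloneqq\sqrt u\,W_k(u)$ and $P\coloneqq\sum_k\bar\chi^2(k)c(k)P_k$, and let $\Re(s)=\frac14$. By Lemma \ref{lem:W} and the trivial bound, $P_k(u)\ll\min\{u,k^{-2}\}$. Hence $\int_0^\infty|P_k(u)|u^{-5/4}\,du\ll k^{-3/2}$. So the Mellin transform of $P$ converges absolutely and may be computed term by term.

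The Mellin transforms of sine and cosine \cite[3.761]{GR}, combined with the duplication and reflection formulas, read
\[
\int_0^\infty C(u)u^{-z}\,du=\pi^{z-\half}\,\frac{\hG{1-z+a}}{\hG{z+a}}\qquad(0<\Re(z)<1).
\]
Integrating by parts and taking $z=s-i\tau$,
\[
\int_0^\infty P_k(u)u^{-s-1}\,du
=\frac{\pi^{i\tau}}{s}\int_0^\infty C(k^2u)u^{i\tau-s}\,du
=\frac{\pi^{s-\half}}{s}\,\frac{\hG{1-s+\bar\kappa}}{\hG{s+\kappa}}\,\frac{1}{k^{2-2s+2i\tau}}.
\]
We sum over $k$ using Lemma \ref{lem:euler}. By Lemma \ref{lem:W} the function $P$ is locally H\"older continuous, so by Dini's test Mellin inversion holds at every point:
\[
\frac{P(y)}{\sqrt y}=\frac1{2\pi i}\int_{\frac14-i\infty}^{\frac14+i\infty}
\frac{\hG{1-s+\bar\kappa}}{\hG{s+\kappa}}\,Z(2-2s+2i\tau)\,(\pi y)^{s-\half}\,\frac{ds}{s}.
\]

Move the line to $\Re(s)=\frac34$. On the horizontal segments $\Im(s)=\pm U$, the gamma quotient is $\ll U^{1/4}$ by Stirling's formula. Also $Z\ll U^{1/2}$ there, by Lemma \ref{lem:euler} and the elementary bound $L(w,\bar\chi^2)\ll|\Im(w)|^{1/2}$, valid for $\Re(w)\ge\half$ and $|\Im(w)|\ge1$. These segments therefore contribute $O_y(U^{-1/4})$, which tends to $0$. A pole is crossed only if $\bar\chi^2$ is trivial. It lies at $s=\half+i\tau$, where the gamma quotient equals $1$, and its residue is $-r_q(\pi y)^{i\tau}/(1+2i\tau)$. Subtracting this residue gives \eqref{eq:M}.
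\end{proof}

\subsection{Proofs of Theorems \ref{thm:cowan} and \ref{thm:uniform}}

\begin{proof}[Proof of Theorem \ref{thm:uniform}]
Insert Lemmas \ref{lem:smooth}, \ref{lem:nonsquare}, and \ref{lem:square} into \eqref{eq:decomp}, and apply Lemma \ref{lem:mellin}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cowan}]
If $D$ is bounded, the estimates $|S(f)|\le\sqrt x$ and $M(y)\ll1+\sqrt y$ suffice, as both are $O(q^{3/4})$. So we may take $D$ large, and then $F\ge\sqrt D\ge2$. From $F\le D/q+1$ we get $qF\le2D$. Therefore
\begin{align*}
E_1&\ll(qF/D)^{\frac16}\ll q^{\frac16}D^{\frac{\delta-1}{6}+\eps}\le q^{\frac16}D^{\frac\rho6+\eps},\\
E_2&\ll q^{\frac34}D^{1-\delta+\frac14-\frac\delta2+\eps}=q^{\frac34}D^{-\frac32(\delta-\frac56)+\eps}\le q^{\frac34}D^{2\rho+\eps}.
\end{align*}
Since $q,T\ll D$, the factor $(qDT)^\eps(y+1/y)^{1/2}$ in Theorem \ref{thm:uniform} is $\ll D^{O(\eps)}$. As $\rho<0$, the total error is $\ll q^{1/6}D^{\rho/12}+q^{3/4}D^\rho$ once $\eps$ is small in terms of $\delta$.
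\end{proof}

\subsection{Proof of Remark \ref{rem:two}}\label{sec:two}

Let $M^*$ be the function printed in \cite[Thm.\ 1.1]{Cow} in place of $M$, and let $c^*(k)\coloneqq\prod_{p\mid k,\,p>2}p/(p+1)$. Leaving out $p=2$ from the denominator and the product in \eqref{eq:Z} changes the Euler factor at $2$ to $(1-z)^{-1}$, in the notation of Lemma \ref{lem:euler}. For odd $q$ this multiplies the residue by $\frac65$. The proof of Lemma \ref{lem:mellin} therefore gives
\[
M^*(y)=\sum_{k\ge1}\bar\chi^2(k)c^*(k)W_k(y).
\]

Take $q=1$ and $\tau=0$. Then $\omega_\cF=1$ and $W_k(y)=\sin(2\pi k^2y)/(\pi k^2\sqrt y)$. The difference $c^*(k)-c(k)$ is $0$ for odd $k$ and $\half c(k)$ for even $k$, so
\[
M^*\big(\tfrac1{16}\big)-M\big(\tfrac1{16}\big)=\frac{1}{2\pi}\sum_{j\text{ odd}}\frac{c(2j)}{j^2}\ge\frac1{3\pi}.
\]
The error term of Theorem \ref{thm:cowan} tends to $0$ in this case, so the theorem cannot also hold with $M^*$. The discrepancy arises in the proof of \cite[Lemma 4.7]{Cow}, where the density constant $\eta_{n,q,\ell}$ is replaced by $\eta_{q,q,\ell}$. These differ when $n$ is even and $q$ is odd.

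Finally, restrict $\cF$ to odd discriminants, and define $F$ and $\omega_\cF$ from this subfamily. In the proof of Lemma \ref{lem:discs}, the set $\cR$ becomes the class $1 \bmod 4$, and $\eta=\frac14$ for odd $q$ whatever the parity of $m$. The only effect is to replace $c$ by $c^*$. Hence Theorems \ref{thm:cowan} and \ref{thm:uniform} hold for this subfamily with $M^*$ in place of $M$. \qed

\appendix
\section{Glossary}

\begin{center}
\begin{tabular}{ll}
$a$, $\kappa$ & $\chi(-1)=(-1)^a$ and $\kappa=a-i\tau$\\
$C(u)$ & $2\cos2\pi u$ if $a=0$, and $2\sin2\pi u$ if $a=1$\\
$c(k)$ & $\prod_{p\mid k}p/(p+1)$\\
$E_1$, $E_2$, $\lesssim$ & Error terms and asymptotic notation of \S\ref{sec:terms}\\
$F$, $\Delta D$, $\langle\,\cdot\,\rangle$ & $\#\cF$, $D-D_0$, and the average over $\cF$\\
$f$, $g$, $w_m$ & Sharp, smoothed, and dual weights of \S\ref{sec:strategy}\\
$T$, $Y$, $y$ & $1+|\tau|$, $q\sqrt D$, and $x/(qD)$\\
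$W_k(y)$ & $y^{-1/2}\int_0^y(\pi u)^{i\tau}C(k^2u)\,du$
\end{tabular}
\end{center}

\begin{thebibliography}{HLOP22}

\bibitem[\v{C}ec20]{Cec}
M.~\v Cech, \emph{Mean value of real characters using a double Dirichlet series}, arXiv:2007.07800.

\bibitem[CFS00]{CFS}
J.~B.~Conrey, D.~W.~Farmer, and K.~Soundararajan, \emph{Transition mean values of real characters}, J. Number Theory \textbf{82} (2000), 109--120; arXiv:math/9903197.

\bibitem[Cow25]{Cow}
A.~Cowan, \emph{On the mean value of $\mathrm{GL}_1$ and $\mathrm{GL}_2$ $L$-functions, with applications to murmurations}, arXiv:2504.09944.

\bibitem[GR07]{GR}
I.~S.~Gradshteyn and I.~M.~Ryzhik, \emph{Table of integrals, series, and products}, 7th ed., Academic Press, 2007.

\bibitem[HLOP22]{HLOP}
Y.-H.~He, K.-H.~Lee, T.~Oliver, and A.~Pozdnyakov, \emph{Murmurations of elliptic curves}, arXiv:2204.10140.

\bibitem[LOP23]{LOP}
K.-H.~Lee, T.~Oliver, and A.~Pozdnyakov, \emph{Murmurations of Dirichlet characters}, arXiv:2307.00256.

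\bibitem[MV07]{MV}
H.~L.~Montgomery and R.~C.~Vaughan, \emph{Multiplicative number theory I: Classical theory}, Cambridge University Press, 2007.

\bibitem[PY23]{PY}
I.~Petrow and M.~P.~Young, \emph{The fourth moment of Dirichlet $L$-functions along a coset and the Weyl bound}, Duke Math. J. \textbf{172} (2023), 1879--1960.

\bibitem[SS25]{SS}
W.~Sawin and A.~V.~Sutherland, \emph{Murmurations for elliptic curves ordered by height}, arXiv:2504.12295.

\bibitem[Tit86]{Tit}
E.~C.~Titchmarsh, \emph{The theory of the Riemann zeta-function}, 2nd ed., revised by D.~R.~Heath-Brown, Oxford University Press, 1986.

\bibitem[Zub23]{Zub}
N.~Zubrilina, \emph{Murmurations}, arXiv:2310.07681.

\end{thebibliography}

\end{document}
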